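# On the second largest component of kernel-based spatial random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the second largest component, and the decay of the size of finite components, throughout the supercritical phase of kernel-based spatial random graphs on a Poisson process. This family contains the flat version of random hyperbolic graphs in every dimension, continuum long-range percolation, and Boolean models with power-law radii. For explicit $\zeta$ and $\chi$, and whenever $\zeta>0$, a vertex lies in a finite component of size at least $k$ with probability $\exp(-\Theta(k^\zeta\log^\chi k))$. In a box of volume $n$ the second largest component has order $(\log n)^{1/\zeta}(\log\log n)^{-\chi/\zeta}$. For these graphs, this proves the values conjectured by Jorritsma, Komjáthy and Mitsche for both quantities, and identifies the logarithmic corrections.

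## 1 Introduction

The random hyperbolic graphs of Krioukov et al. [KPKVB10] combine power-law degrees with an underlying geometry, and both features affect their component structure. When the degree exponent $2\alpha+1$ lies between $2$ and $3$ there is a giant component [BFM15], and Kiwi and Mitsche [KM19] showed that the second largest one has order $(\log n)^{1/(1-\alpha)}$. In a supercritical random geometric graph in dimension $d\ge2$, the corresponding order is $(\log n)^{d/(d-1)}$ [Pen03].

Jorritsma, Komjáthy and Mitsche [JKM1, §1.1] proposed one principle behind such exponents. Suppose that a box of volume $k$ is isolated with probability $\exp(-k^{\zeta+o(1)})$, where $\zeta>0$. They conjectured that, at every supercritical density, finite components have a tail of the same form and the second largest component has size $(\log n)^{1/\zeta+o(1)}$. The difficulty lies in the upper bounds, since long edges allow a component to be scattered in space and to look nothing like a box. In this paper we prove both statements, with exact orders.

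**Model specification:** Fix $d\ge1$, $\tau\in(2,\infty]$, $\delta\in(1,\infty]$ and $\sigma\ge0$, with $\tau$ and $\delta$ not both infinite. The vertices form a Poisson process of intensity $\lambda$ on $\mathbb R^d\times(0,1)$. A vertex $v=(x_v,s_v)$ has position $x_v$, mark $s_v$ and weight $w_v=s_v^{-1/(\tau-1)}$. We write $W$ for the weight of a uniform mark. Thus $\mathbf P(W\ge w)=w^{1-\tau}$, and $W\equiv1$ if $\tau=\infty$. Put
$$\kappa(w,w')=(w\vee w')(w\wedge w')^\sigma,\qquad \rho(t)=1\wedge t^{-\delta},$$
where $\rho=\mathbf 1_{[0,1)}$ if $\delta=\infty$.

Pairs of vertices are joined independently with probability $\varphi(u,v)=\varphi(|x_u-x_v|,w_u,w_v)$, the norm being Euclidean. We assume that $\varphi$ is non-increasing in the distance, symmetric and non-decreasing in the weights, and that for some $a\in(0,1]$,
$$a\,\rho\Big(\frac{r^d}{a\,\kappa(w,w')}\Big)\le\varphi(r,w,w')\le\rho\Big(\frac{a\,r^d}{\kappa(w,w')}\Big).\tag{1}$$
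Let $\lambda_c$ be the infimum of the intensities at which there is an infinite component. Let $G_n$ be the graph induced on a cube $\Lambda_n$ of volume $n$, and $L_2(G_n)$ the size of its second largest component. Finally, $\mathcal C$ is the component, in the infinite graph, of a vertex added at the origin with a uniform mark.

The case $\sigma=1$ gives geometric inhomogeneous random graphs [BKL19]. With $d=1$, $\delta=\infty$ and $\tau=2\alpha+1$, it is the flat model that describes hyperbolic graphs near the boundary of the disk [FM18]. The cases $\sigma=0$, $\sigma=\tau-2$ and $\tau=\infty$ give, respectively, hard and soft Boolean models, the age-dependent random connection model, and continuum long-range percolation. The edge-density parameter of [JKM1] becomes $\lambda$ after rescaling space.

**Main result and proof overview:** Following [JKM1], let
$$\zeta_0=\frac{d-1}{d},\qquad \zeta_{\rm ll}=2-\delta,\qquad \zeta_{\rm hl}=1-(\tau-1)\Big(1-\frac1\delta\Big),\qquad \zeta_{\rm hh}=\frac{\sigma+2-\tau}{\sigma+1-(\tau-1)/\delta},$$
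except that $\zeta_{\rm hh}=-\infty$ if $\tau>\sigma+2$. These account for short edges and for long edges between vertices of low or high weight. Let $\zeta<1$ be the largest of the four, and suppose that it is attained $\mathfrak m$ times. Put $\chi=\mathfrak m-1$, unless $\zeta=\zeta_{\rm hl}=\zeta_{\rm hh}>\zeta_{\rm ll}$, in which case $\chi=\mathfrak m-2+\sigma$. Define
$$\Phi(k)=k^\zeta(\log k)^\chi .$$

**Theorem 1.** *Let $\lambda>\lambda_c$ and $\zeta>0$ (the latter is automatic if $d\ge2$). Then, as $k\to\infty$,*
$$\mathbf P(k\le|\mathcal C|<\infty)=\exp\big(-\Theta(\Phi(k))\big),$$
*and a.a.s.*
$$L_2(G_n)=\Theta\big((\log n)^{1/\zeta}(\log\log n)^{-\chi/\zeta}\big).$$
*Moreover, for some $\gamma>0$, a.a.s. $G_n$ has $\Omega(n^\gamma)$ components of this order.*

For the flat hyperbolic model with $d=1$ we have $\zeta=1-\alpha$, the exponent of [KM19]. For the same model with $d\ge2$, and for the hard Boolean model, the answer is $(\log n)^{d/(d-1)}$ for every $\tau>2$.

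The upper bound has three steps.

1. A large cube is very likely to keep a spanning component after the deletion of any $c\Phi(\text{volume})$ vertices.
2. Suppose that a component $S$ of size about $k$ has been revealed. Its only effect on the rest of the graph is to delete the vertices that would have been adjacent to it. We follow the giant down a hierarchy of dyadic cubes. It can be shut out of a cube only by touching many deleted vertices in the parent cube. Since $\Phi$ is essentially concave, this gives $c\Phi(k)$ touches, whatever the shape and the weights of $S$.
3. Sprinkling shows that so many touches without a connection are unlikely.

The lower bound comes from isolating a cube.

**Related work:** Write $\zeta_{\rm long}=\max\{\zeta_{\rm ll},\zeta_{\rm hl},\zeta_{\rm hh}\}$. For Poisson vertex sets, the conjecture was proved in [JKM1, JKM2] when $\zeta_{\rm long}>\zeta_0$ and $\sigma\le\tau-1$, with matching orders away from the phase boundaries $\mathfrak m>1$. Theorem 1 adds the regime $\zeta_{\rm long}\le\zeta_0$, the range $\sigma>\tau-1$, and the exact order on all phase boundaries.

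For unweighted long-range percolation on $\mathbb Z^d$, surface-order decay was proved at high edge density in [JKM3]. Moreno Alonso and Komjáthy [MK26] treat unweighted long-range percolation with $\delta\in(1,2)$ on transitive graphs of polynomial growth. Diskin, Easo, Radhakrishnan, Sudakov and Tassion [DERST26] proved supercritical sharpness for nearest-neighbour percolation on all transitive graphs.

Several ideas below come from earlier work. The third step is a Poisson version of an argument of Hutchcroft [Hut23], in the form given in [DERST26, §2]. Section 3.1 adapts the renormalisation of Grimmett and Marstrand [GM90]; see [Tan93, DT22, Bäu23] for continuum and long-range versions. Section 3.2 follows Berger [Ber02]. The choice of subcubes in Section 3.3 is from [JKM2], and the passage to arbitrary deletions is the argument of [ACCFR83]. The strategy of the lower bound is that of [JKM1].

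**Notation:** The constants $c,C>0$ may change from line to line. They may depend on $\varphi$, $\lambda$ and parameters fixed earlier, but not on $k$, $n$ or the volume of a large cube. We write $\asymp$ for equality up to such constants, and a.a.s. for probability tending to one. The ball of radius $r$ about $x$ is $B_r(x)$, and $B_r=B_r(0)$. A vertex lies in $Q\subseteq\mathbb R^d$ if its position does. For finite sets of vertices $S$ and $Y$, put
$$f_S(v)=1-\prod_{u\in S}(1-\varphi(u,v)),\qquad \|f\|_Q=\int_{Q\times(0,1)}f,\qquad I_Q(S,Y)=\|f_Sf_Y\|_Q .$$
Thus an independent Poisson process of intensity $t$ on $Q$ contains no common neighbour of disjoint sets $S$ and $Y$ with probability $e^{-tI_Q(S,Y)}$.

We often split the vertices into independent Poisson processes, called *colours*. We use the Mecke formula and the Harris inequality [LP17] freely. Throughout, $\zeta>0$.

## 2 Preliminaries

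**Lemma 2.** *Restrict the graph to a bounded set $\Lambda$, add a vertex $o$, and let $S$ be its component.*

*(i) Given $S$, the other vertices form a Poisson process of intensity $\lambda(1-f_S)$, with independent edges.*

*(ii) $\mathbf P(|S|\ge k,\ \lambda\|f_S\|_\Lambda\le k/4)\le e^{1-k/2}$ and $\mathbf P(|S|<2k,\ \lambda\|f_S\|_\Lambda\ge5k)\le e^{-k}$.*

*Proof.* Explore $S$ one vertex at a time. If $u$ is processed after the set $S'$, its new neighbours form a Poisson process of intensity $\lambda(f_{S'\cup\{u\}}-f_{S'})$. This gives (i). By optional stopping it also gives
$$\mathbf E\exp\big(t(|S|-1)-(e^t-1)\lambda\|f_S\|_\Lambda\big)\le1 .$$
Taking $t=\pm1$ gives (ii). ∎

Part (i) applies equally to the vertices connected to any given finite set, and to inhomogeneous intensities.

**Lemma 3.** *There is $b>0$ such that, for $D\ge2$, we have $\varphi(u,v)\ge D^{-b}$ whenever $|x_u-x_v|\le D$ and $s_v\le D^{-b}$. Hence, if every point of $Q$ is within distance $D$ of a vertex of $Y$, then $I_Q(S,Y)\ge D^{-2b}\|f_S\|_Q$. If this holds for both $S$ and $Y$, then $I_Q(S,Y)\ge D^{-3b}|Q|$.*

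*Proof.* The first claim follows from (1), directly if $\delta<\infty$, and otherwise because $w_v>D^d/a$ for large $b$. For the rest, integrate over marks at most $D^{-b}$ and use that $f_S$ is non-increasing in the mark. ∎

Long edges will be counted by
$$g(w,V)=V\,\mathbf E\,\rho\Big(\frac V{\kappa(w,W\wedge w)}\Big),\qquad \psi(V)=V\,\mathbf E[1\wedge g(W,V)],\qquad V\ge2 .$$
Informally, $\psi(V)$ counts the vertices in a cube of volume $V$ that have a lighter neighbour at distance of order $V^{1/d}$. Define $\chi_{\rm long}$ like $\chi$, but with $\zeta_0$ left out of the list of exponents.

**Lemma 4.** *If $\zeta_{\rm long}>0$ then $\psi(V)\asymp V^{\zeta_{\rm long}}(\log V)^{\chi_{\rm long}}$, and otherwise $\psi(V)\le V^{o(1)}$. Consequently, if $V_j\ge2$ is a geometric sequence of ratio $2^d$, then*
$$\sum_{V_j\le k}(k/V_j)^{\zeta_0}\psi(V_j)\le C\Phi(k).\tag{2}$$
*If $\zeta_{\rm long}>\zeta_0$ then $\psi\asymp\Phi$. If $\zeta_{\rm long}=\zeta_0$ then, for fixed $\gamma\in(0,1)$, the terms of (2) with $V_j\ge k^{1-\gamma}$ sum to at least $c\Phi(k)$.*

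*Proof.* If $\tau=\infty$ then $\psi(V)=V^{2-\delta}$. If $\delta=\infty$, then $g(w,V)=0$ for $w^{1+\sigma}\le V$, and $g(w,V)\ge V\mathbf P(W\ge w)$ for larger $w$. So $\psi(V)\le V^{(\sigma+2-\tau)/(\sigma+1)}$, and this is the true order when $\tau\le\sigma+2$.

Now let $\tau,\delta<\infty$ and $q=\sigma\delta-(\tau-1)$. Since $\rho(t)\le t^{-\delta}$,
$$g(w,V)\le\bar g(w,V):=V^{1-\delta}w^\delta\,\mathbf E(W\wedge w)^{\sigma\delta}\asymp V^{1-\delta}w^{\delta+q^+}(\log ew)^{\mathbf 1\{q=0\}}.$$
Integration gives
$$V\,\mathbf E[1\wedge\bar g(W,V)]\asymp\begin{cases}V^{2-\delta},&\delta+q^+<\tau-1,\\ V^{2-\delta}(\log V)^{1+\mathbf 1\{q=0\}},&\delta+q^+=\tau-1,\\ V^{1-\frac{(\tau-1)(\delta-1)}{\delta+q^+}}(\log V)^{\sigma\mathbf 1\{q=0\}},&\delta+q^+>\tau-1.\end{cases}$$
The last power of $V$ is $\zeta_{\rm hl}$ when $q\le0$. When $q\ge0$, it is $\zeta_{\rm hh}$ if $\tau\le\sigma+2$, and negative otherwise. This proves the upper bounds.

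For the lower bound, we have $1\wedge g\asymp1\wedge\bar g$ in the following three cases.

- If $q<0$, use $g\ge V\rho(V/w)$.
- If $q=0$, then $g\ge1$ for $w\ge V^{1-1/\delta}$. For smaller $w$, truncating $W$ at $V^{1/(\sigma\delta)}$ keeps the argument of $\rho$ at least $1$ and loses only a constant factor.
- If $q>0$ and $\tau\le\sigma+2$, then $g=\bar g$ up to $w=V^{1/(1+\sigma)}$, and there $g\ge V\mathbf P(W\ge w)\ge1$.

In the remaining case, $\zeta_{\rm long}>0$ forces $\zeta_{\rm long}=2-\delta$, and $g\ge V^{1-\delta}$ suffices. The consequences follow by summation. ∎

For $V\ge2$ let $w_V=\sup\{w\ge1:g(w,V)\le1\}$. Then $1\le w_V\le V$, and $g(w_V,V)\le1$ by left-continuity. Also
$$\psi(V)/V=\mathbf P(W>w_V)+\mathbf E[g(W,V);W\le w_V].\tag{3}$$
The next lemma bounds the number of very distant neighbours of a set in terms of its nearer ones.

**Lemma 5.** *For a finite measure $\nu$ on $[1,\infty)$, let $A_V(w)=\int\rho(V/\kappa(w,w'))\,\nu(dw')$ and $F(V)=\mathbf E[1\wedge A_V(W)]$.*

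*(i) If $\sigma<\tau-1$, $\nu$ is supported on $[1,V]$ and $A_V(1)\le1$, then $\int_V^\infty F\le CVF(V)$.*

*(ii) If $\nu=\nu_V:=V\,\mathbf P(W\in\cdot\,,\,W\le w_V)$, then $VF(V)+\int_V^\infty F\le C\psi(V)$.*

*Proof.* Note that $\rho(tt')\le\rho(t)\rho(t')$ for $t,t'\ge1$.

(i) Let $p=1\vee\sigma$ and $t\ge1$. We have $\kappa(xw,w')\le x^p\kappa(w,w')$ for $x\ge1$. If $w\ge t^{1/p}$, this gives $A_{tV}(w)\le A_V(wt^{-1/p})$. Moreover, given $W\ge t^{1/p}$, the variable $Wt^{-1/p}$ has the law of $W$. If $w<t^{1/p}$, it gives
$$A_{tV}(w)\le\rho(t/w^p)A_V(1)\le\rho(t/w^p)F(V).$$
Hence $F(tV)\le F(V)\,\mathbf E\rho(t/W^p)$. Integrate over $t$, using $\mathbf EW^p<\infty$.

(ii) For $w\le w_V$ we have $A_V(w)\le g(w_V,V)\le1$. By symmetry,
$$\mathbf E[A_V(W);W\le w_V]\le2\,\mathbf E[g(W,V);W\le w_V].$$
So $VF(V)\le2\psi(V)$ by (3), and (i) concludes if $\sigma<\tau-1$.

If $\sigma\ge\tau-1$, then $w_V^{1+\sigma}\le V$, because $g(w,V)\ge V\mathbf P(W\ge w)>1$ for $w$ slightly above $V^{1/(1+\sigma)}$. Thus $A_{tV}(w)\le\rho(t)A_V(w)$ for $w\le w_V$. For $w>w_V$, the kernel is linear in $w$ on the support of $\nu$, so $1\wedge A_{tV}(w)\le\rho(tw_V/w)$. Therefore
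$$\int_1^\infty F(tV)\,dt\le CF(V)+C\,\mathbf E[W/w_V;W>w_V]\le C\psi(V)/V.\qquad∎$$

Given a large constant $N$, we halve any larger cube repeatedly until its pieces have side in $[N,2N)$. These pieces are its *blocks*, and the cubes obtained along the way are its *dyadic subcubes*. All estimates will be uniform in the side of the blocks.

**Lemma 6.** *Let $\Omega,\Omega'$ be disjoint unions of blocks, with one vertex singled out in each of these blocks. Let $V_j=2^{jd}V_0\ge2$ for $0\le j\le J$. Suppose that $E_0,\dots,E_J\subseteq\Omega\times\Omega'$ have the following properties: pairs in $E_j$ are at distance at most $(aV_j)^{1/d}$; no pair lies in more than two of the sets; and $|E_j|\ge\beta V_j^2(V_J/V_j)^{\zeta_0}$.*

*Add a new colour of intensity $t\le1$. The probability that it creates no path from a singled-out vertex of $\Omega$ to one of $\Omega'$ is at most*
$$\exp\Big(-c\beta t^2\sum_j(V_J/V_j)^{\zeta_0}\psi(V_j)\Big),$$
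*where $c$ depends only on $\varphi$ and $N$. In particular, if $\Omega$ and $\Omega'$ each occupy a fraction at least $\varepsilon$ of a cube of volume $V$, it is at most $\exp(-c\varepsilon^2t^2\psi(CV))$.*

*Proof.* By Lemma 3, a new vertex with mark below some $s_0=s_0(N)$ is adjacent to the singled-out vertex of its block with probability at least $s_0$. Keep only such adjacent vertices, thin them to constant intensity, and divide their marks by $s_0$. This only lowers connection probabilities. So it suffices to find an edge from $\Omega$ to $\Omega'$ in a fresh process of intensity $t'=s_0^2t$.

Write $w(s)$ for the weight of mark $s$, and set
$$\rho_j(s,s')=\rho\Big(\frac{V_j}{\kappa(w(s),w(s\vee s'))}\Big)\mathbf 1\{s'\ge s/2\},\qquad g_j(s)=V_j\int_0^1\rho_j(s,s')\,ds'.$$
Then $g_j(s)\ge\frac12g(w(s),V_j)$. Let $\theta_j(s)=1\wedge g_j(s)^{-1}$ if $\sum_{i\ge j}(1\wedge g_i(s))\le2$, and $\theta_j(s)=0$ otherwise. Thus $\sum_j\theta_jg_j\le2$. For $u$ in $\Omega$ and $v$ in $\Omega'$ define
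$$m(u,v)=\frac a2\sum_j\theta_j(s_u)\rho_j(s_u,s_v)\mathbf 1\{(x_u,x_v)\in E_j\}\le\varphi(u,v).$$

Clearly $\int m(u,v)\,dv\le C$. Monotonicity of $\rho_j(s,\cdot)$ on $[s/2,s\vee s']$ gives $V_j\rho_j(s,s')\le2g_j(s)/s'$. Since only $s_u\le2s_v$ contributes, we also have $\int m(u,v)\,du\le C$.

Put $b_j=V_j(V_J/V_j)^{\zeta_0}$, so that $b_{j+1}=2b_j$. For fixed $s$, the indices with $\theta_j(s)=0$ form an initial segment. If that segment is non-empty, the terms $1\wedge g_i(s)$ outside it sum to more than $1$. Hence $\sum_jb_j\theta_jg_j\ge\frac12\sum_jb_j(1\wedge g_j)$, and
$$\iint m\ge c\beta\sum_j(V_J/V_j)^{\zeta_0}\psi(V_j).$$

Finally, let $p(y)$ be the probability of having no edge when pairs are joined with probability $ym$, for $y\in[0,1]$. The Mecke formula, the Harris inequality and the bounds on the two marginals of $m$ give $-p'(y)\ge t'^2e^{-2C}p(y)\iint m$. Integrate over $y$. The last claim is the case $J=0$, $E_0=\Omega\times\Omega'$. ∎

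We also need the following combination of [DP96, Theorem 1.1] and [LSS97].

**Lemma 7.** *Let $d\ge2$ and $\varepsilon>0$, and fix a range of dependence. There are $p<1$ and $c>0$ with the following property. If a site percolation on $\{1,\dots,\ell\}^d$ has this range and each site is open with probability at least $p$, then for large $\ell$ it has an open cluster of at least $(1-\varepsilon)\ell^d$ sites with probability at least $1-e^{-c\ell^{d-1}}$.*

## 3 Robust connectivity

A *core rule* selects at most one vertex in each block, called its *core*. The choice may depend only on the graph inside the block and on independent auxiliary labels, such as colours, attached to its vertices and edges. A cube is *$\varepsilon$-spanned* if the graph induced on it has a component containing the cores of at least a fraction $1-\varepsilon$ of its blocks.

**Proposition 8.** *Let $\lambda_0>\lambda_c$ and $\varepsilon>0$. There are $N$ and a core rule such that, at intensity $\lambda_0$, every sufficiently large cube $P$ is $\varepsilon$-spanned with probability at least $1-\varepsilon$. If $d\ge2$, the probability is at least $1-\exp(-c|P|^{\zeta_0})$.*

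In proving this we may assume that $\sigma<\tau-1$. Otherwise, pass to the subgraph given by the lower bound in (1), with $\sigma$ replaced by $\tau-\frac32$. That model has $\zeta_{\rm hh}>0$, and it percolates at every intensity. Indeed, a vertex with weight in $[2^i,2^{i+1})$ has at least $c2^{i/2}$ expected neighbours with weight in $[2^{i+1},2^{i+2})$, so an infinite path exists with positive probability.

Fix $\lambda_a\in(\lambda_c,\lambda_0)$.

### 3.1 Dimension at least two

**Lemma 9.** *At intensity $\lambda_a$, let $S_R$ be the set of vertices joined to $B_r$ by paths inside $B_R$. For every $\varepsilon>0$ there is $r$ such that, for every $M$ and all large $R$, each ball $Z$ of radius $R/(2d)$ centred on $\partial B_R$ satisfies $\mathbf P(\|f_{S_R}\|_Z\ge M)\ge1-\varepsilon$.*

*Proof.* Let $\mathcal E$ be the event that no infinite component meets $B_r$. By ergodicity, $\mathbf P(\mathcal E)\to0$ as $r\to\infty$. Write $f=f_{S_R}$. Given the graph in $B_R$, the probability of $\mathcal E$ is at least $\exp(-\lambda_a\|f\|_{B_R^c})$. By Lévy's zero-one law, $\|f\|_{B_R^c}\to\infty$ in probability on $\mathcal E^c$.

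We next show that a fixed share of this mass is close to $\partial B_R$. Let $\nu$ be the counting measure of the weights in $S_R$, and let $V=(3R)^d/a$. By (1), for a large constant $K$,
$$\|f\|_{B_{2R}\setminus B_R}\ge cVF(V),\qquad \|f\|_{B_{KR}^c}\le C\int_V^\infty F .$$
If $A_V(1)\ge1$ then $F(V)=1$. Otherwise all weights in $S_R$ are at most $V$, and Lemma 5(i) applies. In both cases,
$$\|f\|_{B_{KR}\setminus B_R}\ge c\min\{R^d,\|f\|_{B_R^c}\}.$$
Contract this shell radially onto $B_{(1+1/(4d))R}\setminus B_R$. No distance to a point of $B_R$ increases, and the Jacobian is bounded below. So the thin shell satisfies the same bound, with a smaller $c$.

The thin shell is covered by $n_d$ rotated copies of $Z$, where $n_d$ depends only on $d$. The Harris inequality and rotation invariance give $\mathbf P(\|f\|_Z<M)^{n_d}\le\mathbf P(\mathcal E)+o(1)$ as $R\to\infty$. ∎

Given $M$, a set of vertices *fills* a cube if it has $M$ members there at mutual distances at least $1$.

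**Lemma 10.** *Given $\lambda_b,\varepsilon>0$, there is $M$ such that the following holds for all large $L$. Let $z,z'$ be cubes of side $L$ sharing a face, and let $D$ be the ball of radius $2dL$ about the centre of $z'$. Let $H$ be a finite set filling $z$. Take independent Poisson processes $\eta'$ and $\xi$ on $D$, of intensities $\lambda_a(1-f_H)$ and $\lambda_b$, and draw all edges except those between $H$ and $\eta'$. Then the vertices connected to $H$ fill $z'$ with probability at least $1-7\varepsilon$.*

*Proof.* Choose $K$ with $e^{-\lambda_bK/2}\le\varepsilon$. Take $r$ from Lemma 9 for the error $\varepsilon_1=\varepsilon e^{-\lambda_aK}$. Then choose $M$, $M'$ and $L$ large, in this order. Split $\xi$ into two halves $\xi_1,\xi_2$, and let $x_1,\dots,x_M$ be the separated positions of $H$ in $z$.

Introduce two auxiliary Poisson processes: $\Gamma$, of intensity $\varepsilon/M'$ on $z'$, and $\eta''$, of intensity $\lambda_af_H$ on $D$. Let $Y$ be the union of the components of the graph on $\eta'\cup\Gamma$ that meet $\Gamma$. Write $I=I_D(H,Y)$.

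The process $\eta'\cup\eta''$ is homogeneous. Apply Lemma 9 around $x_i$, with $R\in[L/2,dL]$ the distance from $x_i$ to the centre of $z'$. It shows that, for large $L$, the graph on $\eta'\cup\eta''\cup\Gamma$ has a path from $\Gamma$ to $B_r(x_i)$ with probability at least $1-2\varepsilon_1$.

Given $Y$, no vertex of $\eta''$ is adjacent to $Y$ with probability $e^{-\lambda_aI}$, and then any such path lies in $Y$. Therefore
$$\mathbf P\big(I\le K,\ Y\text{ misses }B_r(x_i)\big)\le2\varepsilon_1e^{\lambda_aK}=2\varepsilon .$$
By Markov's inequality, with probability at least $1-4\varepsilon$, either $I>K$ or $Y$ meets half of these balls. In the latter case, Lemma 3 applied to the disjoint balls $B_{1/2}(x_i)$ gives $I\ge c(r)M>K$.

So with probability at least $1-5\varepsilon$, some vertex of $\xi_1$ is adjacent to both $H$ and $Y$. The set $H_1$ of vertices connected to $H$ through $\xi_1\cup\eta'$ then has a neighbour in $\Gamma$. But $H_1$ is independent of $\Gamma$, so the probability of having such a neighbour is at most $\mathbf P(\|f_{H_1}\|_{z'}\ge M')+\varepsilon$. Hence $\|f_{H_1}\|_{z'}\ge M'$ with probability at least $1-6\varepsilon$.

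The neighbours of $H_1$ in $\xi_2$ form a Poisson process of intensity at most $\lambda_b$. On the last event its mean in $z'$ is at least $\lambda_bM'/2$. For $M'$ large in terms of $M$, it fills $z'$ with probability at least $1-\varepsilon$. ∎

*Proof of Proposition 8 for $d\ge2$.* Cut a block into cells of side in $[L,2L)$, with an even number along each edge, where $N\gg L$. A cell is *inner* if its ball $D$ from Lemma 10 lies in the block. We use a colour $\eta_a$ of intensity $\lambda_a$, a starting colour, a reserve colour, and one colour of intensity $\lambda_b$ on the ball of each inner cell. These balls have bounded overlap, so $\lambda_b$ can be fixed, independently of $L$, to keep the total intensity below $\lambda_0$.

Fix an inner cell $z_0$. For large $L$, independent trials in disjoint parts of $z_0$ show that the starting colour is very likely to contain a connected set filling $z_0$. Let $H$ be this set together with all vertices of $\eta_a$ connected to it, and declare $z_0$ open.

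Now repeat the following step. Pick an untested inner cell $z'$ sharing a face with an open cell. Add to $H$ everything connected to it through the colour of $z'$ and the rest of $\eta_a$. Declare $z'$ open if $H$ now fills it. Before each step, the rest of $\eta_a$ is Poisson with intensity $\lambda_a(1-f_H)$, by Lemma 2(i). By Lemma 10, each test succeeds with conditional probability as close to $1$ as we wish.

The open cells therefore dominate the cluster of $z_0$ in a Bernoulli site percolation of parameter close to $1$. By Lemma 7 and averaging, we can choose $z_0$ so that, with probability as close to $1$ as we wish, $H$ meets $90\%$ of all cells of the block.

Let the core of a block be a vertex of a component that uses no reserve vertices and meets $90\%$ of the cells, if there is one. Given two adjacent blocks, consider the cube of the same size centred on their common face. It is equally likely to contain such a component. That component and the component of either core both meet at least $0.3\,(N/2L)^d$ common cells. If they are disjoint, then by Lemma 3 a reserve vertex joins them with probability tending to $1$ as $N\to\infty$.

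Call a block open if its core exists and is joined to the core of each adjacent block inside the union of the two blocks. This is a site percolation with a fixed range of dependence and density as close to $1$ as we wish. Lemma 7 concludes the proof. ∎

### 3.2 Dimension one

Here $\zeta_{\rm long}>0$. We use the fact that an irreducible stationary marked random connection model has at most one infinite component [CL25]. Our model is irreducible, and it has finite mean degree because $\sigma<\tau-1$.

*Proof of Proposition 8 for $d=1$.* We use a colour $\eta_a$ of intensity $\lambda_a$, two further colours $\eta_b,\eta_c$, and colours $\xi_j$ of intensity $cj^{-2}$ for $j\ge1$. Let $\varepsilon'>0$ be small.

Choose $r$ so that the infinite component of $\eta_a$ meets $B_r$ with probability at least $1-\varepsilon'$. Then choose $M$ and $N$ large, in this order. Let the core of a block be a vertex of a connected subset of $\eta_b$ that lies in the block and fills it. Such a set exists with probability at least $1-\varepsilon'$.

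With probability at least $1-2\varepsilon'$, half of its $M$ separated points are within distance $r$ of the infinite component of $\eta_a$. By Lemma 3, a nearby vertex of $\eta_c$ then joins the set to that component with probability at least $1-\varepsilon'$.

A dyadic subinterval of $P$ has *level* $j$ if it consists of $2^j$ blocks. Fix a large $j_0$. By uniqueness there is $K$ such that, with probability at least $1-\varepsilon'$, all vertices of the infinite component within distance $r$ of a given interval of level $j_0$ are joined by paths staying within distance $K$ of it.

In each interval of level $j_0$, select a largest set of blocks whose cores are connected inside $P$ using $\eta_a\cup\eta_b\cup\eta_c$. If $P$ is large enough, the expected fraction of all blocks that are selected is at least $1-6\varepsilon'$.

For $j>j_0$, consider the two selected sets inside an interval of level $j$. If $\xi_j$ joins them, select their union; otherwise keep the larger one. By Lemma 6, the expected fraction of selected blocks drops by at most
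$$j^{-2}+\exp\big(-cj^{-8}\psi(C2^j)\big).$$
By Lemma 4 these losses sum to less than $\varepsilon'$ if $j_0$ is large. Markov's inequality at the top level concludes the proof, provided $7\varepsilon'\le\varepsilon^2$. ∎

### 3.3 Deleting vertices

We return to general $\sigma$. Given $c_*>0$, call a cube $P$ *robust* if the following holds. After any set of at most $c_*\Phi(|P|)$ vertices is deleted, the graph induced on $P$ still has a component containing the (original) cores of at least a fraction $1-2^{-d-1}$ of its blocks.

**Proposition 11.** *Let $\lambda>\lambda_c$. There are $\lambda_1<\lambda$, $N$, a core rule and $c_*>0$ such that, at intensity $\lambda_1$, every sufficiently large cube $P$ is robust with probability at least $1-e^{-c\Phi(|P|)}$.*

*Proof.* Fix $\lambda_c<\lambda_0<\lambda'<\lambda$ and $\varepsilon=2^{-d-4}$. Apply Proposition 8 to a colour of intensity $\lambda_0$. Write $V=|P|$. We first show that, at intensity $\lambda'$,
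$$\mathbf P(P\text{ is not }5\varepsilon\text{-spanned})\le e^{-c\Phi(V)}.\tag{4}$$
If $\zeta_{\rm long}<\zeta_0$ this is Proposition 8, so assume $\zeta_{\rm long}\ge\zeta_0$.

Cut $P$ into $K$ equal dyadic subcubes, with $2^{-d}\theta\Phi(V)\le K\le\theta\Phi(V)$ and $\theta$ a small constant. Call a subcube *good* if it is $\varepsilon$-spanned at intensity $\lambda_0$. These events are independent. So, except with probability $e^{-cK}$, at most a fraction $2\varepsilon$ of the subcubes are not good.

If $\zeta_{\rm long}=\zeta_0$, then $d\ge2$ and this fraction is even at most $V^{-2\gamma}$, for a small $\gamma\in(0,\frac14)$. Indeed, the probability of the contrary is at most $2^K\exp(-c(V/K)^{\zeta_0}KV^{-2\gamma})\le e^{-K}$.

Condition on such a configuration. In each good subcube take the blocks whose cores lie in its spanning component, and call this set a *piece*. The pieces cover a fraction at least $1-3\varepsilon$ of $P$. Now add a colour of intensity $\lambda'-\lambda_0$. If $P$ is not $5\varepsilon$-spanned, the pieces can be split into two unions $\Omega,\Omega'$, each of volume at least $\varepsilon V$, whose cores are not connected to each other.

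There are at most $2^K$ splits. So (4) follows, for small $\theta$, once each split survives with probability at most $e^{-c\Phi(V)}$, with $c$ independent of $\theta$. If $\zeta_{\rm long}>\zeta_0$, this is the last claim of Lemma 6, because $\psi\asymp\Phi$.

Suppose that $\zeta_{\rm long}=\zeta_0$. Consider a generation of dyadic subcubes of side $\ell$, with $V^{1-\gamma}\le\ell^d\le4^{-d}V$, and let $K'=V/\ell^d$ be their number. At least half of each such cube $Q$ is covered by pieces. Put $\omega(Q)=|\Omega\cap Q|/|(\Omega\cup\Omega')\cap Q|$. Write $Q\sim Q'$ if the two cubes are at sup-distance exactly $2$ in their grid. We claim that
$$\sum_{Q\sim Q'}\omega(Q)(1-\omega(Q'))\ge cK'^{\,\zeta_0},\tag{5}$$
the sum being over ordered pairs.

Both $\sum\omega$ and $\sum(1-\omega)$ are at least $\varepsilon K'$. Let $\mathcal H=\{Q:\omega(Q)\ge\frac12\}$. If $\mathcal H$ or its complement has fewer than $\varepsilon K'/2$ members, then $\sum\min\{\omega,1-\omega\}\ge\varepsilon K'/2$. This proves (5), because the two orders of a pair $Q\sim Q'$ together contribute at least $\min\{\omega(Q),1-\omega(Q)\}$.

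Otherwise, the isoperimetric inequality in the grid gives $cK'^{\,\zeta_0}$ adjacent pairs with exactly one member in $\mathcal H$. Moving two steps in a perpendicular direction gives a cube related by $\sim$ to both members. We obtain a pair $Q\sim Q'$ with $Q\in\mathcal H$ and $Q'\notin\mathcal H$, which contributes at least $\frac14$. Each such pair arises boundedly often, so (5) holds again.

For each of these generations, let $E_j$ consist of the pairs in $\Omega\times\Omega'$ whose cubes are related by $\sim$, and take $V_j=C\ell^d$. The sup-distance of such a pair is between $\ell$ and $3\ell$, so it belongs to at most two generations. By (5), $|E_j|\ge cV_j^2(V/V_j)^{\zeta_0}$. Lemmas 6 and 4 now give the required bound, and (4) is proved.

Finally, let $\lambda_1=\lambda'/(1-q)$ with $q>0$ small, so that $\lambda_1<\lambda$. At intensity $\lambda_1$, discard each vertex independently with probability $q$. What remains has intensity $\lambda'$. Except with probability $e^{-cV}$, at most a fraction $\varepsilon$ of the blocks lose a vertex, and the other blocks keep their cores. By (4), with probability at least $1-2e^{-c\Phi(V)}$ the remaining graph has a component containing the original cores of a fraction $1-6\varepsilon$ of the blocks.

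If $P$ is not robust, a witnessing set is entirely discarded with probability at least $q^{c_*\Phi(V)}$, and then no such component exists. Hence
$$\mathbf P(P\text{ is not robust})\le2q^{-c_*\Phi(V)}e^{-c\Phi(V)},$$
which suffices for small $c_*$. ∎

## 4 The second largest component

In this section we fix $\lambda>\lambda_c$ and the objects given by Proposition 11. We abbreviate $\|\cdot\|_{\Lambda_n}$ and $I_{\Lambda_n}$ to $\|\cdot\|$ and $I$.

### 4.1 Upper bound

The next proposition is the central step. It assumes nothing about the geometry of $S$.

**Proposition 12.** *Let $k\le n^{\zeta/2}$ be large, and let $S$ be a finite set with $k/4\le\lambda\|f_S\|\le5k$. Take the graph on a Poisson process of intensity $\lambda_1(1-f_S)$ in $\Lambda_n$, and let $Y$ be the union of its components with at least $2k$ vertices. Then*
$$\mathbf P\big(I(S,Y)\ge c\Phi(k)\big)\ge\tfrac12 .$$

*Proof.* Take the graph $\hat G$ of intensity $\lambda_1$ on $\Lambda_n$, and flag each vertex $v$ independently with probability $f_S(v)$. The unflagged vertices form the process in the statement. Cores and robustness refer to $\hat G$. Let $T$ be the set of flagged vertices adjacent to $Y$. Then:

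- $Y$ is a union of components of $\hat G-T$;
- given $Y$, the number $|T|$ is Poisson with mean $\lambda_1I(S,Y)$.

Call a dyadic subcube $P$ *reached* if at least half of its blocks have their core in $Y$. Call it *heavy* if it contains more than $c_*\Phi(|P|)$ vertices of $T$. We claim:

$$\text{if $P$ is reached, robust and not heavy, then its $2^d$ children are reached.}\tag{6}$$

Indeed, after deleting $T$, robustness provides a component inside $P$ that misses the cores of at most a fraction $2^{-d-1}$ of the blocks. This component meets $Y$, so it is contained in $Y$. It contains the cores of at least half of the blocks of each child.

With probability at least $0.98$, the cube $\Lambda_n$ is robust and at most $500k\le c_*\Phi(n)$ vertices are flagged. Deleting all of them leaves a component with most of the cores, and it has more than $2k$ vertices. So $\Lambda_n$ is then reached.

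Fix a generation of *base cubes* of large constant side. By Proposition 11, we can choose this side so that each base cube has a non-robust ancestor with probability at most $0.01$. Call a base cube *regular* if it has no such ancestor. By Markov's inequality, with probability at least $0.98$ the regular base cubes carry at least half of $\|f_S\|$.

Assume both events. By (6), every regular base cube is reached or has a heavy ancestor. So one of these two classes carries at least a quarter of $\|f_S\|$.

If it is the reached ones, then each contains a vertex of $Y$. Lemma 3 gives $I(S,Y)\ge ck\ge c\Phi(k)$.

Otherwise, let $P_1,P_2,\dots$ be the maximal heavy ancestors. They are disjoint, and their total volume is at least $\|f_S\|/4\ge ck$ because $f_S\le1$. Since $\zeta<1$, we have $\Phi(V)\ge c\Phi(k)\min\{1,V/k\}$. Hence
$$|T|\ge c_*\sum_i\Phi(|P_i|)\ge c_1\Phi(k)$$
for some $c_1>0$.

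By the conditional law of $|T|$, the probability that $|T|\ge c_1\Phi(k)$ while $\lambda_1I(S,Y)\le c_1\Phi(k)/10$ is at most $0.1$. The proposition follows. ∎

Now split the vertices of $G_n$ into colours $\eta_1,\eta_2$ of intensities $\lambda_1$ and $\lambda-\lambda_1$. Add an arbitrary vertex $o$ in $\Lambda_n$, and let $S$ be its component.

**Lemma 13.** *If $Y\subseteq\eta_1\cup\{o\}$ is determined by the labelled graph on $\eta_1\cup\{o\}$, then*
$$\mathbf P\big(S\cap Y=\emptyset,\ I(S,Y)\ge t\big)\le e^{-(\lambda-\lambda_1)t}.$$

*Proof.* Remove the vertices of $\eta_2$ that are adjacent to $Y$, and condition on the remaining graph. Let $S'$ be the component of $o$ in it. The removed vertices form a Poisson process of intensity $(\lambda-\lambda_1)f_Y$, and their edges to vertices outside $Y$ have not been examined.

If $S\cap Y=\emptyset$, then $S=S'$ and no removed vertex is adjacent to $S'$. When $S'\cap Y=\emptyset$, the latter has conditional probability $\exp(-(\lambda-\lambda_1)I(S',Y))$. ∎

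**Proposition 14.** *For large $k$, $\mathbf P(k\le|\mathcal C|<\infty)\le e^{-c\Phi(k)}$. Moreover, a.a.s. $L_2(G_n)=O((\log n)^{1/\zeta}(\log\log n)^{-\chi/\zeta})$.*

*Proof.* Let $k\le n^{\zeta/2}$ be large. Let $Y$ be the union of the components of size at least $2k$ in the graph on $\eta_1$. Let $\mathcal A$ be the event that $k\le|S|<2k$ and $k/4\le\lambda\|f_S\|\le5k$.

On $\mathcal A$, the set $Y$ is disjoint from $S$ and is the union of the components of size at least $2k$ in the graph on $\eta_1\setminus S$. By Lemma 2(i), Proposition 12 applies conditionally on $S$. With Lemma 13 this gives
$$\tfrac12\mathbf P(\mathcal A)\le\mathbf P\big(S\cap Y=\emptyset,\ I(S,Y)\ge c\Phi(k)\big)\le e^{-c\Phi(k)}.$$
By Lemma 2(ii), therefore, uniformly in $o$,
$$\mathbf P(k\le|S|<2k)\le e^{-c\Phi(k)}.\tag{7}$$

A finite $\mathcal C$ coincides with $S$ for all large cubes centred at the origin. So (7) holds for $\mathcal C$ by Fatou's lemma. Summing over $k,2k,4k,\dots$ proves the first claim.

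Let $k_n$ solve $\Phi(k_n)=C\log n$ with $C$ large. By (7) and the Mecke formula, a.a.s. $G_n$ has no component with size between $k_n$ and $n^{\zeta/2}$. It remains to show that a.a.s. at most one component is larger.

By Proposition 11, a.a.s. all dyadic subcubes of volume at least $(\log n)^{2/\zeta}$ are robust for $\eta_1$. The spanning components of such a cube and of its parent share a core. So one component of the graph on $\eta_1$ meets all these cubes. Redefine $Y$ as that component, and put $Y=\emptyset$ if there is none.

When $Y\ne\emptyset$, Lemma 3 gives $I(S,Y)\ge(\log n)^{-C}\|f_S\|$. Lemmas 2(ii) and 13 then yield
$$\mathbf P\big(|S|\ge n^{\zeta/2},\ Y\ne\emptyset,\ S\cap Y=\emptyset\big)\le\exp(-n^{\zeta/3}).$$
This also holds if $o$ is counted as a member of $\eta_1$ when defining $Y$. By the Mecke formula, a.a.s. every component of size at least $n^{\zeta/2}$ contains $Y$. ∎

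### 4.2 Lower bound

**Lemma 15.** *Let $Q$ be a cube of large volume $k$. With probability at least $e^{-C\Phi(k)}$, all weights in $Q$ are at most $k$, the graph induced on $Q$ has a component with at least $ck$ vertices, and no edge leaves $Q$.*

*Proof.* Let $\ell$ be the side of $Q$. Put $\ell_j=2^{-j}\ell$ and $V_j=a(\ell_j/2)^d$ for $0\le j\le J$, where $J$ is the last index with $V_J\ge2$. Let $\mathcal R$ consist of the points $u\in Q\times(0,1)$ such that either

- $x_u$ is within distance $\ell_J$ of $\partial Q$, or
- for some $j$, $x_u$ is within distance $\ell_j$ of $\partial Q$ and $w_u>w_{V_j}$.

By (3) and (2),
$$|\mathcal R|\le Ck^{\zeta_0}+C\sum_j\ell^{d-1}\ell_j\,\psi(V_j)/V_j\le C\Phi(k).$$
Let $H$ be the set of vertices in $Q$ outside $\mathcal R$. Their weights are at most $w_{V_0}\le k$.

For $v$ outside $Q$, we have $\mathbf Ef_H(v)\le1\wedge\lambda\int\varphi(u,v)\,du$, the integral being over $(Q\times(0,1))\setminus\mathcal R$. We split it according to $|x_u-x_v|$, which exceeds $\ell_J$. Let $F_j$ be the function $F$ of Lemma 5 for the measure $\nu_{V_j}$.

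If the distance is in $(\ell_j/2,\ell_j]$, then $w_u\le w_{V_j}$ and $x_v$ is within distance $\ell_j$ of $\partial Q$. By (1), this range contributes at most $C\ell^{d-1}\ell_jF_j(V_j)$ to $\mathbf E\|f_H\|_{Q^c}$. Distances above $\ell$ contribute at most $CkF_0(V_0)+C\int_{V_0}^\infty F_0$. By Lemma 5(ii) and (2),
$$\mathbf E\|f_H\|_{Q^c}\le C\Phi(k).\tag{8}$$

Next, let $P$ be the cube of volume $\beta k$ concentric with $Q$, where $\beta<2^{-d}$ is a small constant. Over $P$ only $j\le1$ matters in the definition of $\mathcal R$. So the expected number of vertices of $P$ in $\mathcal R$ is at most $C\beta\Phi(k)$, with $C$ independent of $\beta$. Since $\Phi(\beta k)/\Phi(k)\to\beta^\zeta$ and $\zeta<1$, we can fix $\beta$ so that this is below $c_*\Phi(\beta k)/20$. By Proposition 11, with probability at least $0.9$ the graph on $H$ has a component with at least $ck$ vertices.

By (8), with probability at least $0.8$ we have both this component and $\|f_H\|_{Q^c}\le C\Phi(k)$. Given such an $H$, the probability that $\mathcal R$ contains no vertex and that $H$ has no neighbour outside $Q$ is $\exp(-\lambda|\mathcal R|-\lambda\|f_H\|_{Q^c})\ge e^{-C\Phi(k)}$. ∎

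*Proof of Theorem 1.* The upper bounds are Proposition 14.

Apply Lemma 15 to a cube $Q$ of volume $k/c$. On its event, at least $k$ vertices of $Q$ lie in finite components of size at least $k$. The Mecke formula gives
$$\lambda|Q|\,\mathbf P(k\le|\mathcal C|<\infty)\ge ke^{-C\Phi(k)},$$
which is the first lower bound.

For the second, let $\gamma>0$ be small and choose $k$ with $C\Phi(k)=\gamma\log n$, where $C$ is the constant of Lemma 15. Then $k\asymp(\log n)^{1/\zeta}(\log\log n)^{-\chi/\zeta}$. Cut $\Lambda_n$ into $\Theta(n^{2\gamma})$ equal cubes, and place a cube $Q$ of volume $k$ at the centre of each.

Consider the event of Lemma 15 for $Q$, but require only that there be no edge from $Q$ to the rest of its own large cube. These events are independent and have probability at least $n^{-\gamma}$ each. So a.a.s. $\Omega(n^\gamma)$ of them occur.

It remains to exclude longer edges. Fix $1<p<\min\{\delta,\tau-1\}$. We have $\rho(t)\le t^{-p}$, $\kappa(w,W)\le w^{1+\sigma}W$ and $\mathbf EW^p<\infty$. Hence the expected number of edges from a vertex of weight at most $k$ in a central cube to the outside of its large cube is at most
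$$Cn^{2\gamma}\,k^{1+p(1+\sigma)}\,n^{-(1-2\gamma)(p-1)}.$$
This tends to $0$ for small $\gamma$. So a.a.s. $G_n$ has $\Omega(n^\gamma)$ distinct components of size at least $ck$. All but one of them have at most $L_2(G_n)$ vertices. ∎

## 5 Final remarks

Theorem 1 concerns Poisson vertex sets in flat space. The conjecture of [JKM1] is also stated for lattice vertex sets and for more general kernels, including the bounded-range case $\tau=\delta=\infty$, and it has a further part on the lower tail of the giant. We make no claim about these. We have also not carried out the transfer from the flat model to the ball of a higher-dimensional hyperbolic space.

In dimension one the condition $\zeta>0$ cannot be dropped from a polylogarithmic bound. Hyperbolic graphs with $\alpha=1$ have $\zeta=0$, and their second largest component is of polynomial size [KM19].

Proposition 12 uses little beyond the robustness of large cubes and the concavity of $\Phi$. It should therefore be useful in other models where components can be scattered in space.
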